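\documentclass[10pt,a4paper,fleqn]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sfU}{\mathsf{U}}
\newcommand{\SC}{\mathfrak{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\title{Heat coefficient $a_4$ as a sum of squares\\
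and extremal determinants of non minimal Laplace type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be the conformal Laplacian on a flat hermitean bundle over a compact four-manifold, or the flat Laplacian of a noncommutative four-torus. Let $u$ be a positive invertible coefficient, respectively matrix-valued or in the algebra of the torus. We show that the heat density $\calR_4$ of the non minimal operator $uL$, integrated against $u^{-1}$, differs from that of $L$ by two squares and a Ricci term. This gives a sharp lower bound for the determinant of $uL$ whenever the Ricci curvature is nonnegative. In particular, on every noncommutative four-torus, the constant $u$ are the global minima and the only critical points of the normalized determinant. This is the four-dimensional counterpart of a theorem of Connes and Moscovici. We also prove that four is the last such dimension: in every even dimension $d\ge 6$, the same functional is unbounded above and below on all irrational noncommutative tori.
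\end{abstract}

\section{An introduction to the problem}

Let $P=uL$ be the product of a Laplacian $L\ge 0$ by a positive invertible coefficient $u$, which need not commute with its derivatives. We treat two settings together. Each has an algebra $\calA\ni u$, a trace $\tau$ and derivations $\nabla_\mu$. Greek indices refer to orthonormal frames and are summed when repeated, and $\Delta:=\nabla_\mu\nabla_\mu$.

\begin{itemize}
\item[(M)] $(M,g)$ is a closed connected Riemannian manifold of dimension $d=4$ with scalar curvature $\SC$, and $V$ is a hermitean bundle of rank $N$ with a flat unitary connection. Here $\calA:=C^\infty(M,\End V)$, $\tau(a):=\int_M\tr a$, and $\nabla$ includes the Levi-Civita connection. We take $L:=-\Delta+\frac16\SC$ and assume $L\ge0$, which is automatic if $\Ric\ge0$.

\item[(T)] $\Gamma\subset\mathbb R^d$ is a lattice, $d$ is even, and $\theta$ is a real skew form on $\mathbb R^d$. The algebra $C^\infty(\mathbb T^d_\theta)$ consists of the rapidly decreasing series in unitaries $U^k$, $k\in\Gamma$, with $U^kU^l=e^{i\pi\theta(k,l)}U^{k+l}$. It carries the trace $\varphi_0(U^k):=\delta_{k,0}$ and the derivations $\nabla_\mu U^k:=ik_\mu U^k$. Here $\calA:=M_N(C^\infty(\mathbb T^d_\theta))$ and $\tau:=\frac{(2\pi)^d}{\operatorname{covol}\Gamma}\,\tr\otimes\,\varphi_0$. We take $L:=-\Delta$ on $L^2(\varphi_0)^N$, and all curvature tensors are read as zero. We call $\theta$ irrational if it takes an irrational value on $\Gamma\times\Gamma$.
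\end{itemize}

The operator $P$ is similar to $u^{1/2}Lu^{1/2}$. For a scalar function $u$, this is the conformal Laplacian of the metric $u^{-1}g$, up to unitary equivalence. The heat densities $\calR_r\in\calA$ are defined by
\begin{equation}\label{heat}
\Tr\,a\,e^{-tP}\underset{t\downarrow0}{\sim}\sum_{r\ge0}\tau(a\,\calR_r)\,t^{(r-d)/2},\qquad a\in\calA .
\end{equation}
For $d=4$ and $u=1$, the density $\calR_4$ is the scalar function \cite{Gil}
\[
\sfU:=\tfrac1{180\,(4\pi)^2}\big(|\mathrm{Riem}|^2-|\Ric|^2+\Delta\SC\big).
\]
Let $\det'$ be the zeta-regularized product of the nonzero eigenvalues, and let $\Pi$ be the orthogonal projection on $\ker L$. The functional studied here is
\begin{equation}\label{defF}
F(u):=\log{\det}'P-\log{\det}'L-\log\det\big(\Pi u^{-1}\Pi|_{\ker L}\big).
\end{equation}
The last term is absent if $L$ is invertible, and equals $-\log\varphi_0(u^{-1})$ in setting (T) with $N=1$. The gradient of $F$ is given by $\calR_d$, see Lemma~\ref{lem-var}.

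For scalar $u$, the extrema of $F$ were studied by Osgood, Phillips and Sarnak in dimension two \cite{OPS}. In dimension four, $F$ was computed by Branson and \O rsted \cite{BO}, and its extrema were studied by Branson, Chang and Yang \cite{BCY,CY}; see \cite{Bra} for the six-sphere. For noncommuting $u$, Connes and Moscovici proved that on the noncommutative two-torus $F$ reaches its extreme value only at the flat metric \cite[Theorem 4.6]{CM}, a result extended to Heisenberg modules in \cite{LM}. On four-tori, the extremal result of \cite{FK} concerns the Einstein--Hilbert action, hence the coefficient $a_2$.

In dimension four the determinant depends on $\calR_4$, which is a much larger object. It was computed by Connes and Fathizadeh for noncommutative two-tori and their products \cite{CF}, and by Iochum and Masson for general non minimal operators \cite{IM}; see also \cite{vNSZ}. The formula of \cite{IM} has more than 180 terms, and its authors ask whether it hides some structure. To our knowledge, neither a sign property of $\calR_4$ nor an extremal theorem for $F$ was known for noncommuting $u$ in dimension four.

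We prove in Theorem~\ref{thm-sos} that, for $d=4$,
\[
-192\,\pi^2\;\tau\big(u^{-1}(\calR_4-\sfU)\big)=8\,\|(Z^+)^\circ\|_u^2+12\,\|(Z^-)^\wedge\|_u^2+\text{a term having the sign of }\Ric ,
\]
where $Z^\pm$ are two explicit tensors built from $\nabla u$ and $\nabla^2u$. Integration along the path $u+\eps$ then gives Theorem~\ref{thm-main}: in setting (T), and in setting (M) when $\Ric\ge0$,
\[
F(u)\ \ge\ \tau(\sfU\log u),\qquad\text{with equality only if }\nabla u=0 .
\]
There is no restriction on the size of $u$, on $N$ or on $\theta$. In the opposite direction, Theorem~\ref{thm-high} shows that $F$ has no global extremum on irrational tori of even dimension $d\ge6$.

The convexity argument available for scalar $u$ \cite{CY} cannot be used, because $s\mapsto F(u^s)$ is no longer convex (Remark~\ref{rem-convex}). It is replaced by an identity between universal spectral functions, based on the involution $\lambda\mapsto r_0r_2/\lambda$ of the resolvent parameter. This identity is the main new ingredient and is proved in Section~\ref{sec-cross}.

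In Section~\ref{sec-action}, $F$ is written as a local action with four terms. Its flat part is the four-derivative term of Chan's expansion of one-loop effective actions \cite{Chan}, of which a curved version is due to Salcedo \cite{Sal}. We derive what we need independently, by hand. The sum of squares is obtained in Section~\ref{sec-sos} and applied in Section~\ref{sec-det}. Higher dimensions are treated in Section~\ref{sec-high}.

\section{The universal functions and a crossing identity}\label{sec-cross}

\subsection{The operators $\pi_f$}

For a product function $f(r_0,\dots,r_k)=f_0(r_0)\cdots f_k(r_k)$, set
\begin{align*}
\pi_f[b_1\otimes\cdots\otimes b_k]&:=f_0(u)\,b_1\,f_1(u)\cdots b_k\,f_k(u),\\
\tau_f(b_0,\dots,b_k)&:=\tau\big(f_0(u)\,b_0\,f_1(u)\,b_1\cdots f_k(u)\,b_k\big).
\end{align*}
Both maps extend linearly and continuously to all $f\in C^\infty((\mathbb R_+^*)^{k+1})$: cut $f$ off outside a neighborhood of the spectrum of $u$ and expand it in a Fourier series. For matrices, $\pi_f$ is the operator of \cite{IM}. Algebraic rules can be checked on product functions. In particular the cyclicity of $\tau$ reads
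\begin{equation}\label{cyc}
\tau_f(b_0,b_1,b_2,b_3)=\tau_{f^\times}(b_1,b_2,b_3,b_0),\qquad f^\times(r_0,r_1,r_2,r_3):=f(r_3,r_0,r_1,r_2).
\end{equation}

\subsection{The involution and the crossing identity}

Given $r_0,r_2>0$, put $\tilde\lambda:=r_0r_2/\lambda$. The measure on $\mathbb R_+^*$
\[
\dd m(\lambda):=\frac{\lambda^2\,\dd\lambda}{(r_0+\lambda)^3(r_2+\lambda)^3}=(r_0+r_2+\lambda+\tilde\lambda)^{-3}\,\frac{\dd\lambda}{\lambda}
\]
is invariant under $\lambda\mapsto\tilde\lambda$, and so is $\dd\lambda/((r_0+\lambda)(r_2+\lambda))$. We define
\begin{align}
f^\pm_\lambda(r_0,r_1,r_2)&:=\frac1{r_1+\lambda}\pm\frac1{r_1+\tilde\lambda},\label{fpm}\\
K(r_0,r_1,r_2,r_3)&:=\int_0^\infty f^-_\lambda(r_0,r_1,r_2)\,f^-_\lambda(r_0,r_3,r_2)\,\dd m(\lambda).\nonumber
\end{align}
In the rest of this section we write $(r_0,r_1,r_2,r_3)=(a,b,c,e)$, $p_x:=\lambda/(x+\lambda)$ and $\tilde p_x:=\tilde\lambda/(x+\tilde\lambda)$. We start with two integrals having simple poles,
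\[
J:=\int_0^\infty\frac{p_b\,p_e\,\dd\lambda}{(a+\lambda)(c+\lambda)},\qquad
J_1:=\int_0^\infty\frac{p_b\,\tilde p_e\,\dd\lambda}{(a+\lambda)(c+\lambda)} .
\]
Both are homogeneous of degree $-1$. The function $J$ is totally symmetric, while $J_1$ and $K$ are invariant under $a\leftrightarrow c$ and under $b\leftrightarrow e$.

\begin{lemma}\label{lem-J}
$J_1+J_1^\times=J$.
\end{lemma}

\begin{proof}
By continuity we may take generic arguments. The integrand of $J_1$ has its poles at $-a$, $-b$, $-c$ and $-ac/e$. By partial fractions, both sides are therefore combinations of $\log a,\log b,\log c,\log e$ with rational coefficients. Both sides are cyclically invariant, so it is enough to compare the coefficients of $\log a$.

In $J_1$, the coefficients of $\log a$ and of $\log b$ are respectively
\[
\frac{ac}{(b-a)(c-a)(c-e)}+\frac{ace}{(e-a)(c-e)(ac-be)}\qquad\text{and}\qquad\frac{abc}{(a-b)(c-b)(ac-be)} .
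\]
Since $J_1^\times=J_1(e,a,b,c)$, the coefficient of $\log a$ in $J_1+J_1^\times$ is
\begin{align*}
&\frac{ac}{(b-a)(c-a)(c-e)}+\frac{ae}{(e-a)(ac-be)}\Big(\frac c{c-e}-\frac b{b-a}\Big)\\
&\qquad=\frac a{(b-a)(c-e)}\Big(\frac c{c-a}-\frac e{e-a}\Big)=\frac{-a^2}{(b-a)(c-a)(e-a)} .
\end{align*}
This is the coefficient of $\log a$ in $J$.
\end{proof}

\begin{proposition}\label{prop-cross}
For all $r_0,\dots,r_3>0$,
\[
K+K^\times=\gamma:=\int_0^\infty\frac{\lambda^2\,\dd\lambda}{\prod_{j=0}^3(r_j+\lambda)^2}.
\]
\end{proposition}

\begin{proof}
We have $b\,f^-_\lambda(a,b,c)=\tilde p_b-p_b$. The invariance of $\dd m$ then gives
\[
2\,abce\,K=4ac\int p_b\,p_e\,\dd m-4ac\int p_b\,\tilde p_e\,\dd m .
\]
Let $\vt_x:=x\,\partial/\partial x$, so that $\vt_x(\vt_x+1)(x+\lambda)^{-1}=-2x\lambda\,(x+\lambda)^{-3}$. The first term on the right is thus $\vt_a(\vt_a+1)\vt_c(\vt_c+1)J$. The function $\tilde p_e=ac/(ac+e\lambda)$ is killed by $\vt_a+\vt_e$ and by $\vt_c+\vt_e$, hence
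\[
4ac\int p_b\,\tilde p_e\,\dd m=(\vt_a+\vt_e)(\vt_a+\vt_e+1)(\vt_c+\vt_e)(\vt_c+\vt_e+1)\,J_1 .
\]
On functions of degree $-1$ we have $\vt_a+\vt_b+\vt_c+\vt_e=-1$. There the last operator equals
\[
\mathcal N:=(\vt_a+\vt_b)(\vt_b+\vt_c)(\vt_c+\vt_e)(\vt_e+\vt_a),
\]
which is cyclically invariant.

Put $\sigma:=\vt_a+\vt_c$, $\varpi:=\vt_a\vt_c$, $\sigma':=\vt_b+\vt_e$ and $\varpi':=\vt_b\vt_e$. Using $\sigma+\sigma'=-1$, we get
\[
\vt_a(\vt_a+1)\vt_c(\vt_c+1)=\varpi^2-\sigma'\varpi,\qquad
\mathcal N=(\varpi-\varpi')^2-\sigma\varpi'-\sigma'\varpi .
\]
We now add the formulas for $K$ and $K^\times$ and use Lemma~\ref{lem-J}:
\[
2\,abce\,(K+K^\times)=\big(\varpi^2-\sigma'\varpi+\varpi'^2-\sigma\varpi'-\mathcal N\big)J=2\,\varpi\varpi'J=2\,abce\,\gamma .\qedhere
\]
\end{proof}

\section{The determinant as a local action}\label{sec-action}

\subsection{The variation of the determinant}

From now on, $\rho:=u^{-1}$ and $\calG:=\calR_d\,u$. We use the following standard output of the pseudodifferential calculus with parameter; see \cite{Gil} for (M) and \cite{Con,LM,SZ,LP} for (T).

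The expansion \eqref{heat} and the corresponding expansion of the resolvent exist, and they can be differentiated along smooth families $u$. Since $(L+z\rho)^{-1}=(P+z)^{-1}u$, the element $\calG$ is the density of the term $z^{-1}$ in the expansion of $(L+z\rho)^{-1}$ as $z\to+\infty$. This statement is understood after $d/2$ derivatives in $z$, which make the operator trace class. In the flat case, the symbol of the resolvent gives
\begin{equation}\label{symbol}
\calG=\frac1{(2\pi)^d}\int_{\mathbb R^d}g_d(\xi)\,\dd\xi,\qquad
g_0:=R:=(|\xi|^2+\rho)^{-1},\qquad g_j:=R\,(2i\,\xi_\mu\nabla_\mu\,g_{j-1}+\Delta g_{j-2}),
\end{equation}
with $g_{-1}:=0$.

The next lemma is the usual conformal anomaly argument, as in \cite{BO,CM}.

\begin{lemma}\label{lem-var}
Along a smooth family $u$, we have $\dot F=\tau(\dot u\,u^{-1}\calR_d)=-\tau(\dot\rho\,\calG)$. Moreover, $\tau(\calR_d)$ does not depend on $u$.
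\end{lemma}

\begin{proof}
Since $\dot P=\dot uu^{-1}P$, the derivative of $\Tr e^{-tP}$ is $t\partial_t\Tr(\dot uu^{-1}e^{-tP})$. This has no constant term, which proves the last assertion.

By Mellin transform, the derivative of $\log\det'P$ is $\tau(\dot uu^{-1}\calR_d)-\Tr(\dot uu^{-1}\Pi_P)$, where $\Pi_P=\Pi(\Pi\rho\Pi)^{-1}\Pi\rho$ is the spectral projection of $P$ at $0$. As $\rho\dot u\rho=-\dot\rho$, the term $-\Tr(\dot uu^{-1}\Pi_P)$ is the derivative of $\log\det(\Pi\rho\Pi)$, which is removed in \eqref{defF}.
\end{proof}

\subsection{Rules for the resolvent}

Until the end of Section~\ref{sec-det}, $d=4$. Let $R=(v+\lambda)^{-1}$ with $v\in\calA$ positive invertible and $\lambda\ge0$. Write $R_\mu:=\nabla_\mu R$ and $R_{\mu\nu}:=\nabla_\mu\nabla_\nu R=R_{\nu\mu}$. We introduce the real numbers
\begin{align*}
A_{ij}&:=\tau(R^i\,\Delta R\,R^j\,\Delta R),& A'_{ij}&:=\tau(R^iR_{\mu\nu}R^jR_{\mu\nu}),\\
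B_{ijk}&:=\re\tau(R^iR_\mu R^jR_\mu R^k\,\Delta R),& B'_{ijk}&:=\re\tau(R^iR_\mu R^jR_\nu R^kR_{\mu\nu}),\\
C&:=\tau(R_\mu R_\mu R_\nu R_\nu),& C'&:=\tau(R_\mu R_\nu R_\mu R_\nu),\\
E_{ij}&:=\tau(\Ric_{\mu\nu}R^iR_\mu R^jR_\nu).
\end{align*}
They are unchanged when their indices are read backwards. Let $\partial:=-\dd/\dd\lambda$, so that
\begin{equation}\label{dR}
\partial R=R^2,\qquad \partial R_\mu=RR_\mu+R_\mu R,\qquad
\partial R_{\mu\nu}=RR_{\mu\nu}+R_{\mu\nu}R+R_\mu R_\nu+R_\nu R_\mu .
\end{equation}
As $\lambda\to\infty$, we have $R=O(\lambda^{-1})$, and its covariant derivatives are $O(\lambda^{-2})$. So no boundary term occurs in our uses of
\begin{equation}\label{ibp}
\int_0^\infty\lambda^{m+1}\,\partial W\,\dd\lambda=(m+1)\int_0^\infty\lambda^m\,W\,\dd\lambda .
\end{equation}

\begin{lemma}
The following relations hold:
\begin{align}
&A'_{11}=A_{11}+2B_{100}-2B'_{100}-E_{11},\qquad B_{010}+2B'_{100}+C'=0,\label{rules-x}\\
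&\partial A_{00}=4A_{10}+4B_{000},\qquad \partial A_{10}=3A_{20}+2A_{11}+4B_{100},\label{rules-A}\\
&\partial B_{000}=4B_{100}+2B_{010}+2C,\qquad \partial E_{00}=4E_{10}.\label{rules-B}
\end{align}
\end{lemma}

\begin{proof}
The trace $\tau$ vanishes on divergences. For the first relation, apply this to $\nabla_\nu(RR_\mu RR_{\nu\mu})-\nabla_\mu(RR_\mu R\,\Delta R)$ and use $\nabla_\nu R_{\nu\mu}=\nabla_\mu\Delta R+\Ric_{\mu\nu}R_\nu$. For the second, apply it to $\nabla_\nu(R_\mu RR_\mu R_\nu)$. The others follow from \eqref{dR}.
\end{proof}

\subsection{Computation of $\tau(\calG)$}

Define
\[
\calL(R):=2A_{11}-2C+C'-\tfrac43E_{11}.
\]

\begin{proposition}\label{prop-G}
With $R=(\rho+\lambda)^{-1}$,
\begin{equation}\label{tauG}
(4\pi)^2\,\tau(\calG-\sfU\,u)=\frac14\int_0^\infty\lambda^2\,\calL(R)\,\dd\lambda .
\end{equation}
\end{proposition}

\begin{proof}
\emph{i) The flat case.} Write $\xi=\sqrt\lambda\,\omega$ with $|\omega|=1$, and $\delta:=\omega_\mu\nabla_\mu$. The operators $2i\delta$, $\Delta$ and left multiplication by $R$ are symmetric for $\langle x,y\rangle:=\tau(x^*y)$. Using the recursion \eqref{symbol} twice, we get
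\[
\tau(g_4)=\langle 2i\sqrt\lambda\,\delta g_1+\Delta g_0,\ g_2\rangle+\langle g_1,\Delta g_1\rangle .
\]
Here $g_1=2i\sqrt\lambda\,R\,\delta R$. With $T:=\delta(R\,\delta R)=(\delta R)^2+R\,\delta^2R$, this becomes
\[
\tau(g_4)=\big\langle\Delta R-4\lambda T,\ R\,(\Delta R-4\lambda T)\big\rangle-4\lambda\,\big\langle\nabla_\mu(R\,\delta R),\nabla_\mu(R\,\delta R)\big\rangle .
\]
Let $\operatorname{av}$ be the mean over $\omega\in S^3$. We have $(2\pi)^{-4}\int\dd\xi=(4\pi)^{-2}\int\lambda\,\dd\lambda\,\operatorname{av}$ and $\operatorname{av}(\omega_\mu\omega_\nu)=\frac14\delta_{\mu\nu}$. Therefore
\begin{equation}\label{step}
(4\pi)^2\tau(\calG)=\int_0^\infty\Big[\lambda A_{10}-\lambda^2\big(2A_{20}+2B_{100}+A'_{20}+2B'_{100}+C\big)+16\lambda^3\operatorname{av}\tau(T^*RT)\Big]\dd\lambda .
\end{equation}

Denote by $\bar A_{ij}$ and $\bar B_{ijk}$ the expressions $A_{ij}$ and $B_{ijk}$ in which every $\nabla_\mu$ is replaced by $\delta$, and put $\bar C_i:=\tau(R^i(\delta R)^4)$. Then $\tau(T^*RT)=\bar A_{30}+2\bar B_{200}+\bar C_1$. From \eqref{dR},
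\begin{align*}
&\partial\bar A_{20}=4\bar A_{30}+2\bar A_{21}+4\bar B_{200},\qquad \partial\bar A_{11}=6\bar A_{21}+4\bar B_{101},\qquad\partial\bar C_0=8\bar C_1,\\
&\partial\bar B_{100}=3\bar B_{200}+2\bar B_{110}+2\bar B_{101}+2\bar C_1=3\bar B_{200}+\bar B_{101}.
\end{align*}
The last equality comes from $\tau\big(\delta(R\,\delta R\,R\,(\delta R)^2)\big)=0$. Hence
\[
\tau(T^*RT)=\partial\big(\tfrac14\bar A_{20}-\tfrac1{12}\bar A_{11}+\tfrac13\bar B_{100}+\tfrac18\bar C_0\big).
\]
The operation $24\operatorname{av}$ sends $\bar A$, $\bar B$, $\bar C_0$ to $A+2A'$, $B+2B'$, $2C+C'$ respectively. By \eqref{ibp} and \eqref{rules-A}, the bracket in \eqref{step} can thus be replaced by $\lambda^2$ times
\begin{align*}
&\big(\tfrac32A_{20}+A_{11}+2B_{100}\big)-\big(2A_{20}+2B_{100}+A'_{20}+2B'_{100}+C\big)\\
&\quad+\tfrac12(A_{20}+2A'_{20})-\tfrac16(A_{11}+2A'_{11})+\tfrac23(B_{100}+2B'_{100})+\tfrac14(2C+C')\\
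&=\tfrac56A_{11}-\tfrac13A'_{11}+\tfrac23(B_{100}-B'_{100})-\tfrac12C+\tfrac14C' .
\end{align*}
By \eqref{rules-x} with $E_{11}=0$, this is $\frac14\calL(R)$. This settles setting (T).

\smallskip
\emph{ii) The form of the curvature terms.} In setting (M), $\calG$ is a sum of complete contractions of covariant derivatives of the curvature with terms $\pi_f[\nabla^{k_1}\rho\otimes\cdots\otimes\nabla^{k_l}\rho]$. Each term has order four, the curvature counting for two. The functions $f$ depend neither on $M$ nor on $V$, and the sum is homogeneous of degree $-1$ in $\rho$. This is the general shape of the formula of \cite{IM}, none of whose coefficients is needed.

Up to terms containing the curvature, $\calG$ is given by \eqref{symbol} read with covariant derivatives, and the manipulations in i) remain valid. So the difference $\mathcal D(\rho)$ of the two sides of \eqref{tauG} is the integral of a sum of terms of four types:
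\[
w\,\tr\rho^{-1},\qquad \nabla_\mu\SC\,\tr(\rho^{-2}\nabla_\mu\rho),\qquad
h_{\mu\nu}\tr(\rho^{-2}\nabla_\mu\nabla_\nu\rho),\qquad h_{\mu\nu}\tr(\nabla_\mu\rho\;\pi_f[\nabla_\nu\rho]).
\]
Here $w$ is a function on $M$, and $h$ is $\Ric$ or $\SC\,g$. By integration by parts and the contracted Bianchi identity, the third type reduces to the second and the fourth. The second reduces to the first, since $\tr(\rho^{-2}\nabla_\mu\rho)=-\nabla_\mu\tr\rho^{-1}$. Thus
\[
\mathcal D(\rho)=\tau(w\,\rho^{-1})+\tau\big(\nabla_\mu\rho\;\pi_{\Theta_{\mu\nu}}[\nabla_\nu\rho]\big),\qquad
\Theta_{\mu\nu}=\Theta_1\Ric_{\mu\nu}+\Theta_2\,\SC\,\delta_{\mu\nu},
\]
with symmetric functions $\Theta_i(r_0,r_1)$. Since $w$ and $\Theta$ do not depend on $V$, we may determine them on trivial bundles.

\smallskip
\emph{iii) Their vanishing.} Let $\phi$ be a real function on $M$. First take $N=1$ and $\rho=1+\eps\phi$. The term of order $\eps$ in $(L+z\rho)^{-1}$ is $-z(L+z)^{-1}\phi(L+z)^{-1}$, and it contributes $-\int\sfU\phi$ to $\tau(\calG)$. So neither side of \eqref{tauG} has a term of order $\eps$, and $w=0$.

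Next take $N=2$ and $\rho=\left(\begin{smallmatrix}\alpha&\eps\phi\\ \eps\phi&\beta\end{smallmatrix}\right)$ with constants $\alpha,\beta>0$. The term of order $\eps^2$ in $(L+z\rho)^{-1}$ is trace class, with trace
\[
z^2\int_0^\infty\!\!\int_0^\infty(s+s')\,e^{-z(\alpha s+\beta s')}\,\Tr\big(\phi\,e^{-sL}\phi\,e^{-s'L}\big)\,\dd s\,\dd s',
\]
where $L$ now acts on functions. In normal coordinates $y$ at $x$, with volume element $j\,\dd y$, the heat kernel has the expansion \cite{BGV}
\[
(4\pi s)^{-2}e^{-|y|^2/4s}\,j^{-1/2}\,(1+s\,v_1+s^2v_2+\cdots).
\]
The function $v_1$ is symmetric in the two points, and it vanishes on the diagonal because of the term $\frac16\SC$ in $L$. Hence $v_1=O(|y|^2)$.

In the product of two heat kernels, the factors $j^{-1/2}$ cancel the factor $j$ of the volume element. The two Gaussians combine into $(4\pi(s+s'))^{-2}$ times the Euclidean heat kernel at time $ss'/(s+s')$. So, in the part of degree $0$ in $(s,s')$, the only term in which $\phi$ is differentiated is a multiple of
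\[
Q(\phi):=\int_M\phi(x)\;\Delta_y^2(\phi\circ\exp_x)(0)=\frac13\int_M\big((\Delta\phi)^2+2|\nabla^2\phi|^2\big)=\int_M\big((\Delta\phi)^2-\tfrac23\Ric(\dd\phi,\dd\phi)\big).
\]
We used that the Taylor coefficients of $\phi\circ\exp_x$ are the symmetrized covariant derivatives of $\phi$, and then Bochner's formula.

The term of order $\eps^2$ in $\calL(R)$ is also a multiple of $Q(\phi)$. We obtain, for a constant $c$, a function $w'$ and all $\phi$,
\[
\int_M\Theta_{\mu\nu}(\alpha^{-1},\beta^{-1})\,\nabla_\mu\phi\,\nabla_\nu\phi=c\,Q(\phi)+\int_Mw'\phi^2 .
\]
This is an equality of symmetric differential operators. Their principal symbols give first $c=0$ and then $\Theta_{\mu\nu}=0$.
\end{proof}

\begin{theorem}\label{thm-action}
For $d=4$, with $R=(u^{-1}+\lambda)^{-1}$, we have $F(u)=\tau(\sfU\log u)+\Phi(u)/(192\pi^2)$, where
\[
\Phi(u):=\int_0^\infty\lambda^3\,\tau\Big(2\,(R\,\Delta R)^2-2\,(R_\mu R_\mu)^2+R_\mu R_\nu R_\mu R_\nu-\tfrac43\Ric_{\mu\nu}RR_\mu RR_\nu\Big)\dd\lambda .
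\]
\end{theorem}

\begin{proof}
Consider $F_0:=F-\tau(\sfU\log u)$ as a function of $\rho$. By Lemma~\ref{lem-var}, $\tau(\calR_4)=\tau(\sfU)$, so $F_0$ is invariant under $\rho\mapsto c\rho$. Thus $F_0(\rho+\eps)=F_0(1+\rho/\eps)\to0$ as $\eps\to\infty$. By the same lemma and Proposition~\ref{prop-G},
\[
\frac{\dd}{\dd\eps}F_0(\rho+\eps)=-\frac1{64\pi^2}\int_\eps^\infty(\lambda-\eps)^2\,\calL\big((\rho+\lambda)^{-1}\big)\,\dd\lambda .
\]
It remains to integrate over $\eps>0$, which is allowed since $\calL=O(\lambda^{-6})$.
\end{proof}

\section{Results on $\calR_4$}\label{sec-sos}

The integrand of $\Phi$ has no evident sign. We first rewrite it with the resolvent of $u$,
\[
S:=(u+\lambda)^{-1}.
\]
For a tensor $T_{\mu\nu}$, we denote its trace-free symmetric part and its skew part by
\[
T^\circ_{\mu\nu}:=\tfrac12(T_{\mu\nu}+T_{\nu\mu})-\tfrac14\delta_{\mu\nu}T_{\kappa\kappa},\qquad T^\wedge_{\mu\nu}:=\tfrac12(T_{\mu\nu}-T_{\nu\mu}).
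\]

\begin{lemma}\label{lem-M}
We have $\Phi(u)=\frac13\int_0^\infty\lambda^3\calM\,\dd\lambda$, where
\[
\calM:=8\,\tau(S\,S^\circ_{\mu\nu}\,S\,S^\circ_{\mu\nu})+2C-5C'+4E_{11}
\]
and $C$, $C'$, $E_{11}$ are built from $S$.
\end{lemma}

\begin{proof}
Since $\calL$ is quartic, $\Phi=\int\calL(\lambda R)\,\dd\lambda/\lambda$. The change $\lambda\mapsto1/\lambda$ turns $\lambda R$ into $1-\lambda S$. With all quantities now built from $S$,
\[
\Phi=\int_0^\infty\Big[2\big(\lambda A_{00}-2\lambda^2A_{10}\big)-\tfrac43\big(\lambda E_{00}-2\lambda^2E_{10}\big)+\lambda^3\calL(S)\Big]\dd\lambda .
\]
We apply \eqref{ibp}, \eqref{rules-A} and \eqref{rules-B}. The second parenthesis has integral zero. The first term can be replaced by $4\lambda^2B_{000}$, and then by $\frac43\lambda^3(4B_{100}+2B_{010}+2C)$. Hence
\[
\Phi=\frac13\int_0^\infty\lambda^3\big(6A_{11}+16B_{100}+8B_{010}+2C+3C'-4E_{11}\big)\dd\lambda .
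\]
On the other hand, the two relations \eqref{rules-x} give
\[
8\,\tau(S\,S^\circ_{\mu\nu}\,S\,S^\circ_{\mu\nu})=8A'_{11}-2A_{11}=6A_{11}+16B_{100}+8B_{010}+8C'-8E_{11}.\qedhere
\]
\end{proof}

Write $u_\mu:=\nabla_\mu u$. With the functions \eqref{fpm}, define the $\lambda$-dependent tensors
\[
Z^+_{\mu\nu}:=\nabla_\mu\nabla_\nu u-\pi_{f^+_\lambda}[u_\mu\otimes u_\nu],\qquad
Z^-_{\mu\nu}:=-\pi_{f^-_\lambda}[u_\mu\otimes u_\nu].
\]
On such tensors we use the Hilbert norm
\[
\|T\|_u^2:=\int_0^\infty\lambda^2\,\tau\big(S^3\,T_{\mu\nu}\,S^3\,(T_{\mu\nu})^*\big)\,\dd\lambda ,
\]
and we set
\[
\Xi(u):=8\,\|(Z^+)^\circ\|_u^2+12\,\|(Z^-)^\wedge\|_u^2+4\int_0^\infty\lambda^2\,\tau\big(\Ric_{\mu\nu}S^3u_\mu S^3u_\nu\big)\,\dd\lambda .
\]

\begin{theorem}\label{thm-sos}
In dimension four, in both settings and for every positive invertible $u\in\calA$,
\[
\tau\big(u^{-1}(\calR_4-\sfU)\big)=-\frac{\Xi(u)}{192\,\pi^2}\qquad\text{and}\qquad\Phi(u)=\int_0^\infty\Xi(u+\eps)\,\dd\eps .
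\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem-M}, $\Phi(u+\eps)=\frac13\int_\eps^\infty(\lambda-\eps)^3\calM\,\dd\lambda$. This tends to $0$ as $\eps\to\infty$, and its derivative at $\eps=0$ is $-\int\lambda^2\calM\,\dd\lambda$. By Lemma~\ref{lem-var} and Theorem~\ref{thm-action}, the same derivative equals $192\pi^2\,\tau(u^{-1}(\calR_4-\sfU))$. So both claims follow once we show, for every $u$, that
\begin{equation}\label{goal}
\int_0^\infty\lambda^2\calM\,\dd\lambda=\Xi(u).
\end{equation}
Since $S_\mu=-Su_\mu S$, the Ricci terms on the two sides agree.

We have $Z^+_{\mu\nu}+Z^-_{\mu\nu}=\nabla_\mu\nabla_\nu u-2u_\mu Su_\nu$, hence $S^\circ_{\mu\nu}=-S\,(Z^++Z^-)^\circ_{\mu\nu}\,S$. The scalar product of $(Z^+)^\circ$ with $(Z^-)^\circ$ is a sum of terms $\tau_f$, whose spectral functions are
\[
\int f^-_\lambda(r_0,r_1,r_2)\,\dd m(\lambda)\qquad\text{and}\qquad\int f^+_\lambda(r_0,r_1,r_2)\,f^-_\lambda(r_0,r_3,r_2)\,\dd m(\lambda).
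\]
Both vanish, because the integrands are odd under $\lambda\mapsto\tilde\lambda$. Thus
\begin{equation}\label{pyth}
\int_0^\infty\lambda^2\,\tau(S\,S^\circ_{\mu\nu}\,S\,S^\circ_{\mu\nu})\,\dd\lambda=\|(Z^+)^\circ\|_u^2+\|(Z^-)^\circ\|_u^2 .
\end{equation}

For a function $f$ of four variables, consider the three contractions
\[
t_1(f):=\tau_f(u_\mu,u_\mu,u_\nu,u_\nu),\qquad t_2(f):=\tau_f(u_\mu,u_\nu,u_\nu,u_\mu),\qquad t_3(f):=\tau_f(u_\mu,u_\nu,u_\mu,u_\nu).
\]
By \eqref{cyc}, $t_2(f)=t_1(f^\times)$ and $t_3(f)=t_3(f^\times)$. Since $(Z^-_{\mu\nu})^*=Z^-_{\nu\mu}$, the definition of $K$ gives
\[
\|(Z^-)^\circ\|_u^2=\big(\tfrac12t_2+\tfrac12t_3-\tfrac14t_1\big)(K),\qquad
\|(Z^-)^\wedge\|_u^2=\big(\tfrac12t_2-\tfrac12t_3\big)(K).
\]
We can now apply Proposition~\ref{prop-cross}:
\begin{align*}
12\,\|(Z^-)^\wedge\|_u^2-8\,\|(Z^-)^\circ\|_u^2&=(2t_1+2t_2-10t_3)(K)=(2t_1-5t_3)(K+K^\times)\\
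&=(2t_1-5t_3)(\gamma)=\int_0^\infty\lambda^2\,(2C-5C')\,\dd\lambda .
\end{align*}
Adding eight times \eqref{pyth} yields \eqref{goal}.
\end{proof}

\begin{remark}
For a scalar function $u$, we have $f^+_\lambda(u,u,u)=u^{-1}$, so $Z^+=u\,\nabla^2\log u$, and $(Z^-)^\wedge=0$. The theorem becomes
\[
180\,(4\pi)^2\int_Mu^{-1}(\calR_4-\sfU)=-\int_Mu^{-1}\Big(4\,|(\nabla^2\log u)^\circ|^2+2\Ric(\dd\log u,\dd\log u)\Big).
\]
The same formula follows from the transformation of $\sfU$ under $g\mapsto u^{-1}g$, which checks the constants.
\end{remark}

\begin{corollary}\label{cor-sign}
In setting (T) with $d=4$, and in setting (M) with $\Ric\ge0$, we have $\Xi(u)\ge0$, that is
\[
\tau(u^{-1}\calR_4)\le\tau(u^{-1}\sfU).
\]
Equality holds if and only if $\nabla u=0$.
\end{corollary}

\begin{proof}
The three terms of $\Xi(u)$ are nonnegative, and they vanish if $\nabla u=0$.

Conversely, assume $\Xi(u)=0$. Then $\Ric_{\mu\nu}u_\nu=0$, and $(Z^+)^\circ=(Z^-)^\wedge=0$ for every $\lambda$. As $\lambda\to\infty$, $f^\pm_\lambda$ tends to $\pm r_1^{-1}$ in $C^\infty$. So $u_\mu u^{-1}u_\nu$ is symmetric in $\mu,\nu$, and $\nabla_\mu\nabla_\nu u-u_\mu u^{-1}u_\nu$ is a multiple of $\delta_{\mu\nu}$. For $\eta_\nu:=u^{-1}u_\nu$, this means $\nabla_\mu\eta_\nu=\delta_{\mu\nu}\psi$ for some $\psi\in\calA$.

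Since $\Ric_{\mu\nu}\eta_\nu=0$, two integrations by parts give
\[
4\,\tau(\psi^*\psi)=\tau\big((\nabla_\mu\eta_\nu)^*\,\nabla_\nu\eta_\mu\big)=\tau\big((\nabla_\mu\eta_\mu)^*\,\nabla_\nu\eta_\nu\big)=16\,\tau(\psi^*\psi).
\]
Thus $\psi=0$. Finally $\tau(u_\mu u^{-1}u_\mu)=-\tau(u\,\nabla_\mu\eta_\mu)=0$, so $\nabla u=0$.
\end{proof}

\section{Results on the determinant in dimension four}\label{sec-det}

Theorems~\ref{thm-action} and \ref{thm-sos}, together with Corollary~\ref{cor-sign} applied to $u+\eps$, give the main result.

\begin{theorem}\label{thm-main}
Consider setting (T) with $d=4$, or setting (M) with $\Ric\ge0$. For every positive invertible $u\in\calA$,
\[
F(u)-\tau(\sfU\log u)=\frac1{192\,\pi^2}\int_0^\infty\Xi(u+\eps)\,\dd\eps\ \ge\ 0,
\]
with equality if and only if $\nabla u=0$.
\end{theorem}

\begin{corollary}\label{cor-torus}
On a noncommutative four-torus, for any $\theta$, $\Gamma$ and $N$, we have $F\ge0$. For $N=1$ this reads
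\[
{\det}'\big(u^{1/2}(-\Delta)\,u^{1/2}\big)\ \ge\ \varphi_0(u^{-1})\;{\det}'(-\Delta).
\]
Moreover, the following are equivalent: i) $F(u)=0$; ii) $u$ is a critical point of $F$; iii) $\calR_4=0$; iv) $u$ is a constant matrix.
\end{corollary}

\begin{proof}
Here $\sfU=0$, so the theorem gives $F\ge0$ and the equivalence of i) and iv). By \eqref{symbol}, iv) implies iii), and by Lemma~\ref{lem-var}, iii) implies ii). At a critical point, the variation $\dot u=1$ gives $\tau(u^{-1}\calR_4)=0$, so iv) follows from Corollary~\ref{cor-sign}.
\end{proof}

When $\tau(\sfU)\neq0$, the determinant is not scale invariant. It is then natural to fix the volume $\tau(\calR_0)=(4\pi)^{-2}\tau(u^{-2})$.

\begin{corollary}\label{cor-sym}
Let $M$ be $\mathbb{CP}^2$ with the Fubini--Study metric, a product of two round two-spheres, or the product of a round two-sphere and a flat two-torus. Let $V$ be a flat hermitean bundle of any rank.

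i) If $\tau(u^{-2})=\tau(1)$, then $\det(uL)\ge\det L$, with equality only for $u=1$. In particular, $uL$ is isospectral to $L$ only for $u=1$.

ii) If $\calR_4$ is a constant multiple of $\calR_0$, then $u$ is a constant multiple of $1$.
\end{corollary}

\begin{proof}
In these cases $\Ric\ge0$, $L$ is invertible, and $\sfU$ is a positive constant. Indeed $|\mathrm{Riem}|^2-|\Ric|^2$ equals $\SC^2/12$ on $\mathbb{CP}^2$, and $2(\kappa_1^2+\kappa_2^2)$ on a product of surfaces with curvatures $\kappa_1,\kappa_2$.

i) We have $2\log u\ge1-u^{-2}$, so $\tau(\log u)\ge0$, with equality only for $u=1$. Theorem~\ref{thm-main} gives the inequality. The spectrum determines both $\tau(u^{-2})$ and the determinant, which gives the last assertion.

ii) If $\calR_4=c\rho^2$, then $c\,\tau(\rho^2)=\sfU\,\tau(1)$ by Lemma~\ref{lem-var}. Corollary~\ref{cor-sign} becomes $\tau(1)\,\tau(\rho^3)\le\tau(\rho)\,\tau(\rho^2)$. Chebyshev's inequality for the spectral measure of $\rho$ is the reverse one, and it is strict unless this measure is a point mass.
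\end{proof}

\begin{remark}
Theorem~\ref{thm-main} also holds on the round sphere $S^4$. But there $\sfU<0$, and Corollary~\ref{cor-sym} i) fails for $N\ge2$. Indeed $F(u)=\sfU\,\tau(\log u)$ for constant $u$, and this is not bounded below at fixed volume.
\end{remark}

\section{Results in higher dimensions}\label{sec-high}

We now work in setting (T) with $d=2n\ge4$. By Lemma~\ref{lem-var}, $\tau(\calR_d)=0$ and $F$ is scale invariant.

\subsection{The determinant along a projection}

For a selfadjoint projection $p\in\calA$, let $g^p_j$ be given by the recursion \eqref{symbol} with $R$ replaced by $p/(1+|\xi|^2)$. Set
\[
I(p):=\frac1{(2\pi)^d}\int_{\mathbb R^d}\tau(g^p_d)\,\dd\xi .
\]
This is the trace of a universal polynomial in $p$ and its derivatives, each monomial having $d$ derivatives in total.

\begin{lemma}\label{lem-slope}
$F(e^{sp})=s\,I(p)+o(s)$ as $s\to+\infty$.
\end{lemma}

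\begin{proof}
The derivative of $F(e^{sp})$ is $\tau(p\,\calR_d)$. Since $\calR_d$ is scale invariant, we can compute it with $\rho=p+e^s(1-p)$, and then $\tau(p\,\calR_d)=\tau(p\,\calG)$. For this $\rho$,
\[
R=\frac p{1+|\xi|^2}+\frac{1-p}{e^s+|\xi|^2}.
\]
Thus $R$ and each of its derivatives are $O((1+|\xi|)^{-2})$, uniformly in $s\ge0$. It follows that $g_d=O((1+|\xi|)^{-d-2})$ uniformly. Moreover $g_d\to g^p_d=p\,g^p_d$ for each $\xi$. By dominated convergence, $\tau(p\,\calG)\to I(p)$.
\end{proof}

Let $\nu=\sum_{j=1}^N\nu_j\,\delta_{k_j}$ be a probability measure on $\Gamma$. Let $q_0\in M_N(\mathbb C)$ be the projection on the unit vector $x:=(\sqrt{\nu_j})_j$, and put
\[
W:=\diag(U^{k_1},\dots,U^{k_N}),\qquad q_\nu:=Wq_0W^*\in\calA .
\]
We write $[\eps^d]$ for the coefficient of $\eps^d$ in a Taylor series.

\begin{lemma}\label{lem-I}
There is a constant $c>0$, depending only on $\Gamma$, such that
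\begin{align*}
I(q_\nu)&=-c\int_{S^{d-1}}[\eps^d]\log\Big(\int|\xi+\eps k|^{2}\,\dd\nu(k)\Big)\dd\xi,\\
I(1-q_\nu)&=-c\int_{S^{d-1}}[\eps^d]\log\Big(\int|\xi+\eps k|^{-2}\,\dd\nu(k)\Big)\dd\xi .
\end{align*}
\end{lemma}

\begin{proof}
Let $p=Wp_0W^*$ for any constant projection $p_0$. The formal series $g=\sum\eps^jg^p_j$ is the unique solution of $g=pg$ and $p\,(1+|\xi-i\eps\nabla|^2)\,g=p$.

Set $D(\xi,z):=\diag(z+|\xi+\eps k_j|^2)$, and let $G(\xi)$ be the inverse of $p_0D(\xi,1)p_0$ on the range of $p_0$, extended by zero. On an element $W\hat gW^*$ with $\hat g$ constant, $-i\nabla$ multiplies the entry $\hat g_{lj}$ by $k_l-k_j$. Hence $g=W\hat gW^*$, where the $j$-th column of $\hat g$ is that of $G(\xi-\eps k_j)$.

At order $\eps^d$, these shifts of $\xi$ only add $\xi$-derivatives of symbols of order $-d-1$, whose integrals vanish. So $I(p)$ is a fixed positive multiple of
\[
\int[\eps^d]\tr G(\xi)\,\dd\xi=\int\partial_z\ell(\xi,1)\,\dd\xi,\qquad
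\ell(\xi,z):=[\eps^d]\log\det\big(p_0D(\xi,z)p_0|_{\operatorname{ran}p_0}\big).
\]
From $\ell(t\xi,t^2z)=t^{-d}\ell(\xi,z)$ we get $2z\,\partial_z\ell=-\operatorname{div}_\xi(\xi\,\ell)$. The last integral therefore equals $-\frac12\int_{S^{d-1}}\ell(\xi,0)\,\dd\xi$.

For $p_0=q_0$, the determinant is $\langle x,Dx\rangle$. For $p_0=1-q_0$, it is $\det D\cdot\langle x,D^{-1}x\rangle$ by Cramer's rule. The factor $\det D$ contributes $I(1)$, which is $0$.
\end{proof}

\begin{lemma}\label{lem-nu}
If $n\ge3$, there is a finitely supported $\nu$ on $\Gamma$ with $(-1)^nI(q_\nu)>0$ and $(-1)^nI(1-q_\nu)<0$.
\end{lemma}

\begin{proof}
The right-hand sides in Lemma~\ref{lem-I} are polynomials in the moments of $\nu$, homogeneous under dilations. Since $\mathbb Q\Gamma$ is dense in $\mathbb R^d$, it is enough to obtain the two signs for one compactly supported probability measure on $\mathbb R^d$. We choose it rotation invariant and put $m_j:=\int|k|^{2j}\dd\nu$.

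The first logarithm is then $\log(1+m_1\eps^2)$. Its coefficient is $(-1)^{n-1}m_1^n/n$, which gives the first sign.

For the second one, recall Pizzetti's formula: the mean of a function $f$ over the sphere of radius $r$ centered at $\xi$ has the Taylor series
\[
\sum_{j\ge0}\frac{r^{2j}\,\Delta^jf(\xi)}{4^j\,j!\;n(n+1)\cdots(n+j-1)} .
\]
Since $\Delta|\xi|^{-2l}=-4l(n-1-l)\,|\xi|^{-2l-2}$, we obtain, for $|\xi|=1$ and $t:=-\eps^2$,
\begin{equation}\label{pizzetti}
\int|\xi+\eps k|^{-2}\,\dd\nu(k)=\sum_{j=0}^{n-2}c_j\,m_j\,t^j,\qquad c_j:=\frac{(n-2)(n-3)\cdots(n-1-j)}{n(n+1)\cdots(n+j-1)} .
\end{equation}
Let $\nu$ have a density proportional to $(1+|k|^2)^{1-d}$ on a ball of large radius. As the radius tends to infinity, $m_j$ tends to the quotient of Beta functions $B(n+j,n-1-j)/B(n,n-1)=1/c_j$ for $j\le n-2$. So \eqref{pizzetti} tends to $(1-t^{n-1})/(1-t)$.

For $n\ge3$, $n$ is not a multiple of $n-1$, so the coefficient of $t^n$ in the logarithm of this function is $1/n$. The coefficient of $\eps^d$ thus tends to $(-1)^n/n$, which gives the second sign.
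\end{proof}

\subsection{The determinant is unbounded}

\begin{theorem}\label{thm-high}
Let $d\ge6$ be even. Assume either that $\theta$ is irrational, with any $N\ge1$, or that $N$ is large enough, with any $\theta$ (including $\theta=0$). Then there is a projection $q\in\calA$ such that
\[
(-1)^{d/2}\,F(e^{sq})\longrightarrow\pm\infty\qquad\text{as }s\to\pm\infty .
\]
In particular, $F$ is bounded neither above nor below.
\end{theorem}

\begin{proof}
By scale invariance, $F(e^{-sq})=F(e^{s(1-q)})$. In view of Lemma~\ref{lem-slope}, we need a projection $q$ with $(-1)^nI(q)>0>(-1)^nI(1-q)$. Take $\nu$ from Lemma~\ref{lem-nu}, with $N_0$ atoms. For $N\ge N_0$, the projection $q_\nu$ answers the question, after adding atoms of weight zero.

Now let $\theta$ be irrational. Tensoring with the identity matrix, we may assume $N=1$. The algebra $\calA$ contains a smooth irrational rotation algebra, and hence a nonzero system of matrix units $e_{jl}$, $1\le j,l\le N_0$. To get one, take a Powers--Rieffel projection supported in a short arc \cite{Rie} and conjugate it to $N_0$ disjoint arcs.

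Conjugation by $U^k$ is the action of an element of the compact dual group of $\Gamma$. So there is a sequence of integers $\Lambda\to\infty$ along which $U^{-\Lambda k_j}\,a\,U^{\Lambda k_j}\to a$ in $\calA$, for every $j$ and every $a\in\calA$. Put
\[
v:=\sum_j\sqrt{\nu_j}\;e_{j1}\,U^{\Lambda k_j}\,e_{11},\qquad e'_{jl}:=e_{j1}\,U^{\Lambda k_j}U^{-\Lambda k_l}\,e_{1l}.
\]
Then $v^*v\to e_{11}$ in $\calA$, so $q:=v\,(v^*v+1-e_{11})^{-1}v^*$ is a projection for large $\Lambda$. For every multi-index $\alpha$ we have, in norm,
\[
\Lambda^{-|\alpha|}\,\nabla^\alpha q=\sum_{j,l}\big(i(k_j-k_l)\big)^\alpha\sqrt{\nu_j\nu_l}\;e'_{jl}+o(1).
\]
The $e'_{jl}$ satisfy the relations of matrix units up to $o(1)$, and $\tau(e'_{jl})=\delta_{jl}\,\tau(e_{11})$. The derivatives $\nabla^\alpha q_\nu$ are given by the same sums, with the matrix units of $M_{N_0}(\mathbb C)$ conjugated by $W$.

Since $I$ is the trace of a polynomial with $d$ derivatives in each monomial, we conclude that
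\[
\Lambda^{-d}I(q)\to\varphi_0(e_{11})\,I(q_\nu),\qquad\Lambda^{-d}I(1-q)\to\varphi_0(e_{11})\,I(1-q_\nu).
\]
So $q$ has the required signs for large $\Lambda$.
\end{proof}

\begin{remark}\label{rem-convex}
The same family shows that dimension four is borderline. For $n=2$, the right-hand side of \eqref{pizzetti} is $1$. Take $\Gamma=\mathbb Z^4$, and let $\nu$ be uniform on the $24$ vectors of squared length $2$. Its moments of order at most four are rotation invariant, so $I(1-q_\nu)=0$. The function $s\mapsto F(e^{s(1-q_\nu)})$ thus vanishes at $0$, is positive for $s>0$ by Corollary~\ref{cor-torus}, and is $o(s)$. It cannot be convex.
\end{remark}

\section{Conclusion}

Once integrated against $u^{-1}$, the density $\calR_4-\sfU$ of $uL$ reduces to two squares and a Ricci term. This identifies the minima and all the critical points of the determinant on noncommutative four-tori and, at fixed volume, on the symmetric spaces of Corollary~\ref{cor-sym}. Together with \cite{CM}, it shows that, among irrational noncommutative tori of even dimension $d$, the flat metric is a global extremum of $F$ exactly when $d=2$ or $d=4$.

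Two questions are left open. The first is whether the inequality of Theorem~\ref{thm-main} holds for noncommuting $u$ without the assumption $\Ric\ge0$. The second is to find the smallest rank $N$ for which Theorem~\ref{thm-high} holds on an ordinary torus; our examples say nothing about scalar conformal factors there.

\end{document}
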